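\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{const}{Construction}
\newcommand{\sat}{\mathrm{sat}}

\title{The Exact Proper Rainbow Saturation Number of $C_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{rainbow $C_4$-saturated} if it has a proper edge-coloring with no rainbow $4$-cycle, but loses this property whenever an edge is added. The least number of edges in such a graph on $n$ vertices is denoted $\sat^*(n,C_4)$. Halfpap, Lidick\'y, and Masa\v{r}\'ik proved that $\sat^*(n,C_4)=\frac{11}{6}n+o(n)$. We show that $\sat^*(n,C_4)=\lceil 11(n-1)/6\rceil$ for every $n\ge 300$. We also prove a stability theorem, which shows that the extremal graph is unique when in addition $n\equiv 1\pmod 6$.
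\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it is edge-maximal with respect to avoiding a given structure. In the classical version, studied by Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, the \emph{saturation number} $\sat(n,F)$ is the least number of edges in an edge-maximal $n$-vertex graph with no copy of $F$. For the $4$-cycle, Ollmann~\cite{Oll} proved that $\sat(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$.

We consider an edge-colored version. An edge-coloring is \emph{proper} if edges with a common endpoint have different colors, and a subgraph is \emph{rainbow} if no color is repeated on it. A graph $G$ is \emph{rainbow $F$-saturated} if
\begin{enumerate}
\item some proper edge-coloring of $G$ has no rainbow copy of $F$, and
\item for all nonadjacent $x,y\in V(G)$, every proper edge-coloring of $G+xy$ has a rainbow copy of $F$.
\end{enumerate}
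The largest size of such a graph on $n$ vertices is the rainbow Tur\'an number of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}. The smallest size is the \emph{proper rainbow saturation number} $\sat^*(n,F)$, introduced by Bushaw, Johnston, and Rombach~\cite{BJR}. It should not be confused with the rainbow saturation number for colorings that need not be proper, which is studied for cycles in~\cite{XHL}.

Bushaw, Johnston, and Rombach showed that $n\le\sat^*(n,C_4)\le 2n-2$ for $n\ge4$. The correct coefficient was found by Halfpap, Lidick\'y, and Masa\v{r}\'ik.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{HLM}}]\label{old}
We have $\frac{11}{6}n-o(n)\le\sat^*(n,C_4)\le\frac{11}{6}n+O(1)$.
\end{thm}

Later work of Baker et al.~\cite{Baker} and of Lane and Morrison~\cite{LM1,LM2} treats cliques, trees, complete bipartite graphs, and longer cycles. To our knowledge, Theorem~\ref{old} has remained the best result for $C_4$, and the exact value is left open in~\cite{HLM}. We determine it for all $n\ge300$.

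\begin{restatable}{thm}{mainexact}\label{exact}
For $n\ge300$,
\[\sat^*(n,C_4)=\left\lceil\frac{11(n-1)}{6}\right\rceil.\]
For every $n\ge7$, we have $\lceil 11(n-1)/6\rceil-19\le\sat^*(n,C_4)\le\lceil 11(n-1)/6\rceil$.
\end{restatable}

The formula does not hold for every $n$: we show in Section~\ref{conclusion} that it fails at $n=6$. We do not decide whether it holds for $7\le n<300$.

Our second result describes the graphs that come close to the minimum. The \emph{spider} $S_{i,j,k}$ is the tree formed by three paths, called legs, with $i,j,k\ge1$ edges and a common endpoint, called the center.

\begin{restatable}{thm}{mainstable}\label{stable}
Let $G$ be a rainbow $C_4$-saturated graph with $n\ge300$ vertices and $(11(n-1)+\xi)/6$ edges. Then $G$ has a vertex $u$ such that all but at most $37\xi$ vertices of $G-u$ lie in components of $G-u$ that are isomorphic to $S_{1,2,2}$ and contained in $N(u)$. In particular, if $n\equiv1\pmod 6$, the only extremal graph is the join of one vertex with $(n-1)/6$ disjoint copies of $S_{1,2,2}$.
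\end{restatable}

The upper bound in Theorem~\ref{exact} comes from the construction of~\cite{HLM}; our contribution is the lower bound. Two ideas in its proof also come from~\cite{HLM}: counting edges by means of a dominating set and the tree components outside it, and joining two vertices of degree $2$ after a local recoloring. The $o(n)$ term in Theorem~\ref{old} reflects the size of the dominating set. We avoid this loss by showing that a sufficiently sparse saturated graph has a vertex $u$ with many neighbors of degree $2$ of a special kind. Trying to join these neighbors to other vertices restricts every coloring without a rainbow $C_4$, and the restrictions allow an exact count of the edges around $u$.

Section~\ref{upper} contains some basic facts and the construction. Section~\ref{hubs} treats graphs that have such a vertex $u$. Section~\ref{nohubs} treats the remaining graphs and completes the proofs of both theorems.

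\paragraph{Notation.}
We write $e(G)$ for the number of edges of $G$, $d(v)$ for the degree of $v$, and $N(v)$ and $N[v]$ for its open and closed neighborhoods. The subgraph induced on $S$ is $G[S]$, and $K_1\vee H$ is $H$ together with a vertex adjacent to all of $V(H)$. A \emph{$3$-path} is a path with three edges. An edge-coloring is \emph{admissible} if it is proper and has no rainbow $C_4$, and \emph{saturated} always means rainbow $C_4$-saturated. A color \emph{appears at} $v$ if some edge at $v$ has that color. A \emph{new} color is one not used so far.

\section{Upper bound for $C_4$}\label{upper}

We first collect the facts about colorings that are used throughout the paper. A proper coloring $c$ is admissible exactly when each $4$-cycle has two opposite edges of the same color. Given an admissible coloring, we say that a $4$-cycle $Q$ \emph{ties} its edge $e$ if the two edges of $Q$ adjacent to $e$ have different colors. In that case $e$ has the same color as the opposite edge, so $Q$ does not tie the two edges adjacent to $e$. An edge tied by no $4$-cycle is \emph{loose}. Loose edges play the role of the unrestricted edges of~\cite{Baker}.

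\begin{prop}\label{basic}
Let $c$ be an admissible coloring of a graph $G$.
\begin{enumerate}
\item[(a)] If a loose edge is recolored and the coloring stays proper, then it stays admissible.
\item[(b)] Let $e,f$ be edges such that every $4$-cycle tying one of them has the other as the opposite edge. Then we can give $e$ a new color, changing no other edge except possibly $f$, so that the coloring stays admissible.
\item[(c)] Two vertices $p,q$ have at most three common neighbors. If they have three, these can be labeled $z_1,z_2,z_3$ so that $c(pz_i)=c(qz_{i+1})$, with indices modulo $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from the definition. In (b), if $c(e)\ne c(f)$ then $e$ is loose, and otherwise we give $e$ and $f$ the same new color. For (c), draw an arc from one common neighbor $z$ to another $z'$ when $c(pz)=c(qz')$. Every pair is joined by an arc, and all in-degrees and out-degrees are at most $1$. Hence there are at most three vertices, and three vertices form a directed triangle.
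\end{proof}

The bound in (c) appears in~\cite[Proposition 2.1]{HLM}, as does part (b) of the next proposition.

\begin{prop}\label{low}
Let $G$ be a saturated graph with at least three vertices.
\begin{enumerate}
\item[(a)] Any two nonadjacent vertices are joined by a $3$-path. If both have degree at most $2$, they are joined by two $3$-paths with different middle edges.
\item[(b)] At most one vertex has degree $1$.
\item[(c)] No two vertices of degree $2$ have the same neighborhood.
\item[(d)] The vertices of degree $2$ that lie in no triangle have pairwise disjoint neighborhoods, and there are at most eight of them.
\end{enumerate}
\end{prop}

\begin{proof}
An edge that creates no $4$-cycle can be added in a new color, which gives the first statement of (a). In particular, $G$ is connected. Now let $x,y$ be nonadjacent vertices of degree at most $2$, let $xpqy$ be a $3$-path, and suppose that every $3$-path between them has middle edge $pq$. Fix an admissible coloring $c$. Suppose the color $c(pq)$ appears at $x$, on an edge $xp'$. Then $p'\notin\{p,q\}$. A $4$-cycle tying $xp'$ has the form $xp'rp$ with $c(rp)=c(pq)$, so $r=q$, and $xp'qy$ is a $3$-path with a different middle edge. Thus $xp'$ is loose, and we give it a new color. After doing the same at $y$, we can add $xy$ in color $c(pq)$, a contradiction.

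Two vertices violating (b), (c), or the first statement of (d) would be nonadjacent, with at most one edge available as a middle edge. So these statements follow from (a).

Finally, suppose nine vertices of degree $2$ lie in no triangle. Any two of their neighborhoods are joined by at least two edges. For nonadjacent vertices this follows from (a), and for adjacent vertices the two edges at either vertex will do. The $18$ vertices in these neighborhoods therefore span at least $72$ edges. By convexity they span at least $18\binom82=504$ paths with two edges. This exceeds $3\binom{18}{2}=459$, contrary to Proposition~\ref{basic}(c).
\end{proof}

We use the following lemma of Halfpap, Lidick\'y, and Masa\v{r}\'ik. Here $D_{2,2}$ is the six-vertex tree with two adjacent vertices of degree $3$.

\begin{lemma}[{\cite[Lemma 2.2]{HLM}}]\label{traps}
If $G$ has an admissible coloring and $v\in V(G)$, then $G[N(v)]$ contains none of the following as a subgraph: a triangle with pendant edges at two of its vertices; $C_4$; a cycle of length at least $5$ with a pendant edge; $D_{2,2}$ or a subdivision of it.
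\end{lemma}

A \emph{lollipop} is obtained from a spider $S_{1,1,k}$ by joining the ends of two legs of length $1$.

\begin{lemma}\label{cone}
If $H$ is a spider or a lollipop, then $K_1\vee H$ has an admissible coloring.
\end{lemma}

\begin{proof}
Let $u$ be the added vertex, and let $o$ be the center of $H$, with neighbors $y_1,y_2,y_3$. We use the vertices of $H$ as colors. Put $c(uy)=y$ for all $y\in V(H)$, and $c(oy_i)=y_{i+1}$ with indices modulo $3$. If $p,q,r$ are consecutive vertices of a leg, listed away from $o$ and possibly with $p=o$, put $c(qr)=p$. In a lollipop with extra edge $y_1y_2$, put $c(y_1y_2)=o$. This coloring is proper. Every $4$-cycle has the form $upqr$ for a path $pqr$ of $H$, and for each such path we have $c(pq)=r$ or $c(qr)=p$.
\end{proof}

\begin{lemma}\label{two}
Let $u$ be a vertex of a saturated graph $G$, and let $P$ be a component of $G[N(u)]$ that is a spider $S_{1,1,k}$ or a path with at least four vertices. Then at least two vertices of $P$ have a neighbor outside $N[u]$.
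\end{lemma}

\begin{proof}
Otherwise there is $y\in V(P)$ such that no vertex of $P-y$ has a neighbor outside $N[u]$. Add an edge that turns $P$ into a lollipop $H$. Every $4$-cycle meeting $P-y$ lies in $V(P)\cup\{u\}$, since otherwise $u$ and $y$ would have a common neighbor outside $P$. Take an admissible coloring of $G$, and recolor the join of $u$ and $H$ as in Lemma~\ref{cone}, renaming colors so that $uy$ keeps its color and all other colors are new. The result is admissible, a contradiction.
\end{proof}

The following is Construction~1 of~\cite{HLM}, with more freedom in the choice of legs.

\begin{const}\label{const}
For $n\ge7$, take a forest $H$ on $n-1$ vertices whose components are $\lfloor(n-1)/6\rfloor$ spiders, each with at most one leg of length $1$, and form $K_1\vee H$. For example, if $n-1=6q+r$ with $0\le r\le5$, take $q-1$ copies of $S_{1,2,2}$ and one copy of $S_{1,2,2+r}$.
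\end{const}

\begin{prop}\label{ub}
Construction~\ref{const} is saturated and has $\lceil11(n-1)/6\rceil$ edges.
\end{prop}

\begin{proof}
The number of edges is $2(n-1)-\lfloor(n-1)/6\rfloor=\lceil11(n-1)/6\rceil$. Coloring each spider as in Lemma~\ref{cone} gives an admissible coloring. Now add an edge $xy$ to $H$. If $x$ or $y$ is a center, it has four common neighbors with the universal vertex, and Proposition~\ref{basic}(c) applies. Otherwise we find a subgraph listed in Lemma~\ref{traps}. If $x,y$ lie in different spiders, or at distance $2$ on one leg, we obtain $D_{2,2}$ or a subdivision of it. If they are neighbors of the same center, we obtain a triangle with pendant edges at two vertices. In the remaining case we obtain a cycle of length at least $4$, and it has a pendant edge because it misses a leg.
\end{proof}

\section{Lower bound for graphs with a hub}\label{hubs}

An \emph{ear at $u$} is a vertex $w$ of degree $2$ whose neighbors are $u$ and a vertex $w'\in N(u)$ with $d(w')\le3$. By Proposition~\ref{low}(c), distinct ears $w$ at $u$ have distinct vertices $w'$. A \emph{hub} is a vertex with at least seven ears. The goal of this section is the following theorem, which needs no assumption on $n$.

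\begin{restatable}{thm}{hubthm}\label{hub}
Let $G$ be a saturated $n$-vertex graph with a hub $u$, and let $\xi=6e(G)-11(n-1)$. Then $\xi\ge0$, and all but at most $37\xi$ vertices of $G-u$ lie in components of $G-u$ that are isomorphic to $S_{1,2,2}$ and contained in $N(u)$.
\end{restatable}

Fix such $G$ and $u$ for the rest of the section. Put $A=N(u)$ and $B=V(G)\setminus N[u]$. For $x\ne u$, let $a(x)$ and $b(x)$ be the numbers of neighbors of $x$ in $A$ and in $B$. The \emph{type} of $x\in B$ is $(a(x),b(x))$. By Proposition~\ref{basic}(c), $a(x)\le3$.

In any admissible coloring $c$ we name the colors so that $c(uy)=y$ for all $y\in A$. Thus ``$c(e)\in A$'' means that the color of $e$ appears at $u$, and a new color is not in $A$. The next three lemmas hold for \emph{every} admissible coloring of $G$, so they may be applied again after a recoloring.

\begin{lemma}\label{ear}
If $w$ is an ear at $u$, then $w'$ has a third neighbor $w''$, which lies in $A$. Moreover, $c(ww')=w''$ and the edge $uw$ is loose.
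\end{lemma}

\begin{proof}
Suppose $ww'$ is loose. At most three ears $v$ at $u$ have $v'\in N[w']$, and the third edge at $w'$, if there is one, has color $v$ for at most one ear $v$. Choose an ear $v$ at $u$ with neither property. Then $v\notin\{w,w'\}$, and the only $3$-paths from $w$ to $v$ are $ww'uv$ and $wuv'v$. Recolor $ww'$ with color $v$, and add $wv$ in color $v'$. The coloring is proper, and the two new $4$-cycles repeat the colors $v$ and $v'$, respectively. This contradicts saturation.

Hence some $4$-cycle ties $ww'$. It must be $ww'w''u$, where $w''\in A$ is the third neighbor of $w'$, and so $c(ww')=w''$. This is the only $4$-cycle through $uw$, and it does not tie $uw$.
\end{proof}

\begin{lemma}\label{probe}
Let $x\in B$. Then $a(x)\ge1$, and the following hold.
\begin{enumerate}
\item[(a)] If $N(x)\cap A=\{y\}$, then $c(xy)\in A$ and the color $y$ appears at $x$.
\item[(b)] If $N(x)\cap A$ consists of two vertices $y,z$, taken in either order, then $c(xz)\in A$ or the color $y$ appears at $x$.
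\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $a(x)\le2$. By Proposition~\ref{basic}(c), each vertex of $A$ equals $w''$ for at most three ears $w$ at $u$. So there is an ear $w$ at $u$ such that $w''$ is not adjacent to $x$. The $3$-paths from $w$ to $x$ are then exactly the paths $wuyx$ with $y\in N(x)\cap A$. Hence $a(x)\ge1$. The colors at $w$ are $w$ and $w''$, and neither of these vertices is a neighbor of $x$.

In (a), if $c(xy)\notin A$, we recolor the loose edge $uw$ with $c(xy)$ and add $wx$ in a new color. If the color $y$ does not appear at $x$, we add $wx$ in color $y$. If (b) fails, we recolor $uw$ with $c(xz)$ and add $wx$ in color $y$. Each case gives an admissible coloring of $G+wx$, a contradiction.
\end{proof}

\begin{lemma}\label{types}
Let $x\in B$.
\begin{enumerate}
\item[(a)] If $N(x)\cap A=\{y\}$, then there is a $4$-cycle $xprq$ with $p,q\in B$ and $c(xp)=c(qr)=y$. In particular, $b(x)\ge2$. Also, $xy$ is tied, and every $4$-cycle through $xy$ has the form $xyrs$ with $s\in B$ and $r\ne u$.
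\item[(b)] If $x$ has type $(2,0)$, then its two neighbors have a unique common neighbor other than $u$ and $x$. We call it the \emph{partner} of $x$. The partner is not a vertex of $B$ of type $(2,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{probe}(a), some edge $xp$ has color $y$, and $p\in B$. Neither $xp$ nor $xy$ is loose, since giving it a new color would contradict Lemma~\ref{probe}(a). Let $xprq$ tie $xp$, so that $c(qr)=y$. If $q=y$, then $r=u$, which is impossible as $p\in B$. Hence $q\in B$. The last statement holds because all neighbors of $x$ other than $y$ lie in $B$.

(b) Let $N(x)=\{y,z\}$. If there is no further common neighbor, then $uyxz$ is the only $4$-cycle through $x$. By symmetry we may assume $c(xy)=z$. Then $xz$ is loose, and giving it a new color contradicts Lemma~\ref{probe}(b). The other assertions follow from Propositions~\ref{basic}(c) and~\ref{low}(c).
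\end{proof}

We now count edges by discharging. Give each $x\in B$ the charge $6a(x)+3b(x)-11$, and let $x$ divide it equally among its edges to $A$. By Lemmas~\ref{probe} and~\ref{types}, each such charge is at least $1$, and the amount carried by one edge is as follows.
\[
\begin{array}{c|ccccc}
\text{type of }x&(2,0)&(1,2)&(2,1)&(3,0)&\text{any other}\\ \hline
\text{amount}&1/2&1&2&7/3&\text{more than }3
\end{array}
\]
For a component $P$ of $G[A]$, let $|P|$ be its order and $\rho(P)$ the total charge that it receives. Since $e(G)=|A|+e(G[A])+\sum_{x\in B}(a(x)+b(x)/2)$, we have
\begin{equation}\label{count}
\xi=\sum_P\omega(P),\qquad\text{where }\omega(P)=6e(P)-5|P|+\rho(P).
\end{equation}
If $P$ is a tree, then $\omega(P)=|P|-6+\rho(P)$. Otherwise $\omega(P)\ge|P|+\rho(P)$. So only trees with at most five vertices could contribute a negative amount. The next lemma is the main step of the proof.

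\begin{lemma}\label{small}
If a component $P$ of $G[A]$ is a tree with $k\le5$ vertices, then $\rho(P)>6-k$.
\end{lemma}

\begin{proof}
Suppose that $\rho(P)\le6-k$.

\begin{claim}\label{leaf}
We have $k\ge2$. In every admissible coloring, each edge of $P$ at a leaf of $P$ has a color in $A$, and is therefore tied.
\end{claim}

\begin{proof}[Proof of Claim~\ref{leaf}]
Let $y$ have degree at most $1$ in $P$. A neighbor of $y$ in $B$ sends at least $1$ to $P$ in total, unless it has type $(2,0)$ and its other neighbor is outside $P$. Such a vertex lies in no triangle, so there is at most one by Proposition~\ref{low}(d). Thus $\rho(P)\ge b(y)-\frac12$, which gives $b(y)\le6-k$.

At least $7-k$ ears at $u$ lie outside $P$. We can therefore choose such an ear $w$ so that no edge from $y$ to $B$ has color $w'$. Note that $w'$ and $w''$ also lie outside $P$. If $k=1$, then $ww'uy$ is the only $3$-path from $w$ to $y$, and we can add $wy$ in color $w'$. So $k\ge2$. Let $z$ be the neighbor of $y$ in $P$. The $3$-paths from $w$ to $y$ are $ww'uy$ and $wuzy$. If $c(yz)\notin A$, we can recolor $uw$ with $c(yz)$ and add $wy$ in color $w'$, a contradiction.
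\end{proof}

In particular, $\rho(P)\le4$. A \emph{square} is a $4$-cycle $y_1y_2x_2x_1$ with $y_1y_2\in E(P)$ and $x_1,x_2\in B$.

\begin{claim}\label{square}
In every admissible coloring, no square ties its edge in $P$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{square}]
Suppose that the square $Q=y_1y_2x_2x_1$ ties $y_1y_2$. Put $\alpha=c(y_1y_2)=c(x_1x_2)$, and note that $\alpha\notin\{y_1,y_2\}$. The cycle $Q$ ties neither $x_1y_1$ nor $x_2y_2$. Each of these two edges carries at least $1$, and hence at most $3$. So each $x_i$ has type $(1,2)$ or $(2,1)$. If $x_i$ has type $(1,2)$, let $p_i$ be its neighbor in $B$ outside $Q$. Lemma~\ref{types}(a) then gives $c(x_ip_i)=y_i$, and an edge of color $y_i$ from $x_{3-i}$ to a neighbor of $p_i$. Up to symmetry there are three cases.

\medskip\noindent\emph{Case 1: both vertices have type $(1,2)$.}
We have $c(x_2x_1)=\alpha$ and $c(x_2p_2)=y_2$, so the edge of color $y_1$ at $x_2$ is $x_2y_2$. Hence $y_2$ is adjacent to $p_1$. Symmetrically, $c(x_1y_1)=y_2$. In the cycle $y_1y_2p_1x_1$ we now have $c(y_1y_2)=\alpha\ne y_1=c(p_1x_1)$ and $c(x_1y_1)=y_2\ne c(y_2p_1)$. This cycle is rainbow, a contradiction.

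\medskip\noindent\emph{Case 2: $x_1$ has type $(1,2)$ and $x_2$ has type $(2,1)$.}
The second neighbor of $x_2$ in $A$ is outside $P$, since otherwise $\rho(P)\ge5$. By Lemma~\ref{types}(a), $x_1y_1$ is tied by a cycle $x_1y_1rs\ne Q$ with $s\in\{x_2,p_1\}$ and $r\in V(P)\cup B$. If $s=x_2$, then $r=y_2$ and the cycle is $Q$. So $s=p_1$, and $c(rp_1)=c(x_1y_1)$. One of $rp_1$ and $y_1r$ is a third edge between $P$ and $B$, and its end in $B$ has a neighbor in $B$. As $\rho(P)\le4$, this end has type $(1,2)$, and $k=2$.

If $r\in V(P)$, then $r=y_2$ and $p_1$ has type $(1,2)$. By Lemma~\ref{types}(a), the color $y_2$ appears at both neighbors of $p_1$ in $B$, and so at $x_1$. But the colors at $x_1$ are $\alpha$, $y_1$, and $c(x_1y_1)=c(y_2p_1)$, and none of these is $y_2$.

If $r\in B$, then $r$ has type $(1,2)$ and its neighbor in $A$ is $y_1$. Let $t$ be its neighbor in $B$ other than $p_1$. Since $c(x_1p_1)=y_1$, we have $c(rp_1)\ne y_1$. Lemma~\ref{types}(a), applied to $r$, gives an edge of color $y_1$ from $p_1$ to a neighbor of $t$. This edge is $p_1x_1$, so $t$ is adjacent to $x_1$ and hence $t=x_2$. Now $x_2$ has the two neighbors $x_1,r$ in $B$, contrary to its type.

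\medskip\noindent\emph{Case 3: both vertices have type $(2,1)$.}
Here $k=2$, and $x_1y_1,x_2y_2$ are the only edges between $P$ and $B$. Thus
\[N(y_i)=\{u,y_{3-i},x_i\},\qquad N(x_i)=\{y_i,z_i,x_{3-i}\},\qquad\text{where }z_i\in A\setminus V(P).\]
The only $4$-cycle through $y_1y_2$ is $Q$. By Claim~\ref{leaf} and Proposition~\ref{basic}(b), some other $4$-cycle ties $x_1x_2$. It can only be $Q'=x_1x_2z_2z_1$, so $z_1\ne z_2$ and $c(z_1z_2)=\alpha$.

The $4$-cycles through $x_i$ are $Q$, $Q'$, and $uy_ix_iz_i$. The first two tie neither $x_iy_i$ nor $x_iz_i$. If $c(x_iz_i)\ne y_i$, then $c(x_iy_i)=z_i$ and $x_iz_i$ is loose, and giving $x_iz_i$ a new color contradicts Lemma~\ref{probe}(b). Therefore $c(x_iz_i)=y_i$ and $x_iy_i$ is loose, for $i=1,2$.

Give $x_1y_1$ a new color, recolor $x_2y_2$ with color $y_1$, and add $y_1x_2$ in color $z_2$. The coloring is proper, since $\alpha=c(z_1z_2)\ne z_2$. The only new $4$-cycles are $y_1uy_2x_2$ and $y_1uz_2x_2$, and they repeat the colors $y_1$ and $z_2$, respectively. This contradicts saturation.
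\end{proof}

We finish the proof of the lemma by considering each value of $k$.

\medskip\noindent\emph{Suppose $k=2$.} Every $4$-cycle through the edge of $P$ is a square, so Claims~\ref{leaf} and~\ref{square} contradict each other.

\medskip\noindent\emph{Suppose $k=3$.} Write $P=y_1zy_2$. Both edges of $P$ are tied, and not by squares. The cycle $uy_1zy_2$ ties at most one of them, so some $x\in B$ is adjacent to both $y_1$ and $y_2$. Since $\rho(P)\le3$, the type of $x$ is $(2,0)$. By Proposition~\ref{basic}(c), the common neighbors of $y_1,y_2$ are exactly $u,x,z$, and after possibly exchanging $y_1$ and $y_2$ we have
\[c(xy_1)=y_2,\qquad c(zy_2)=y_1,\qquad c(xy_2)=c(zy_1).\]
The only $4$-cycle that can tie $zy_1$ or $xy_2$ is then $xy_1zy_2$. By Proposition~\ref{basic}(b) we can give $zy_1$ a new color, contrary to Claim~\ref{leaf}.

\medskip\noindent\emph{Suppose $k\in\{4,5\}$.} By Proposition~\ref{basic}(c), $P$ has maximum degree at most $3$, so it is a path, $S_{1,1,1}$, or $S_{1,1,2}$. By Lemma~\ref{two}, at least two of its vertices have neighbors in $B$. As $\rho(P)\le2$, each edge from $B$ to $P$ carries less than $2$. Hence each vertex in the set $X$ of neighbors of $P$ in $B$ has type $(1,2)$ or $(2,0)$.

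Suppose $x\in X$ has type $(1,2)$ and is adjacent to $y\in V(P)$. Let $xyrs$ be any cycle tying $xy$, as in Lemma~\ref{types}(a). One of $yr$ and $rs$ is a second edge between $P$ and $B$ carrying at least $1$, so there is no third such edge. By Lemma~\ref{two}, the second edge is $rs$, with $r\in V(P)$ and $s$ of type $(1,2)$. Thus every cycle tying $xy$ has $rs$ as the opposite edge, and by symmetry the same holds with the two edges exchanged. By Proposition~\ref{basic}(b) we can give $xy$ a new color, contrary to Lemma~\ref{probe}(a).

So every $x\in X$ has type $(2,0)$. Its partner is adjacent to $P$, and is not in $X$ by Lemma~\ref{types}(b). Hence the partner lies in $P$, and the neighbors of $x$ are two vertices at distance $2$ in $P$. It follows that $K=V(P)\cup X$ induces a component of $G-u$, and that $1\le|X|=\rho(P)\le6-k$. We may therefore color $G[K\cup\{u\}]$ independently of the rest of $G$, provided that we keep the colors at $u$. This remains true after an edge is added inside $K$.

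If $P$ is a path $p_1\dots p_k$, let $p_{k+1}$ denote a new color, and put $c(p_ip_{i+1})=p_{i+2}$ for $1\le i<k$. If $x\in X$ is adjacent to $p_i$ and $p_{i+2}$, put $c(xp_i)=p_{i+3}$ and $c(xp_{i+2})=p_i$. There is at most one such $x$ for each $i$. The colors at $p_j$ are distinct members of $\{p_{j-2},p_j,p_{j+1},p_{j+2},p_{j+3}\}$, and the coloring is proper. The $4$-cycles meeting $K$ have the forms $up_ip_{i+1}p_{i+2}$, $xp_iup_{i+2}$, and $xp_ip_{i+1}p_{i+2}$, and they repeat the colors $p_{i+2}$, $p_i$, and $p_{i+3}$, respectively. So the coloring is admissible. But $c(p_{k-1}p_k)\notin A$, contrary to Claim~\ref{leaf}.

Otherwise $P$ has a center $o$ with neighbors $y_1,y_2,y_3$ and, if $k=5$, a further vertex $t$ adjacent to $y_3$. Here $X$ consists of a single vertex $x$: for $k=5$ we have $|X|\le1$, and for $k=4$ we use Proposition~\ref{low}(d).

If $x$ is adjacent to two of the $y_i$, join it to the third. Put $c(oy_i)=y_{i+1}$ and $c(xy_i)=y_{i+2}$, with indices modulo $3$, and put $c(y_3t)=o$ if $t$ exists. The complete bipartite graph between $\{u,o,x\}$ and $\{y_1,y_2,y_3\}$ is properly colored with three colors. The only other possible $4$-cycle meeting $K$ is $uoy_3t$, which repeats the color $o$.

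If instead $x$ is adjacent to $o$ and $t$, add the edge $y_1y_2$. Color the resulting lollipop as in the proof of Lemma~\ref{cone}, and put $c(xo)=t$ and $c(xt)=y_1$. The coloring is proper, and the two $4$-cycles $xout$ and $xoy_3t$ through $x$ repeat the colors $t$ and $y_1$, respectively. In both cases we have contradicted saturation.
\end{proof}

\hubthm*

\begin{proof}
By Lemma~\ref{small}, every term $\omega(P)$ in~\eqref{count} is nonnegative, so $\xi\ge0$. Moreover, $\omega(P)=0$ only if $P$ is a tree on six vertices with $\rho(P)=0$. Such a $P$ is a component of $G-u$ and has maximum degree at most $3$, so it is a path, $S_{1,1,3}$, $D_{2,2}$, or $S_{1,2,2}$. Lemmas~\ref{traps} and~\ref{two} exclude the first three.

Every other component has $\omega(P)\ge\frac16$, since all amounts sent are multiples of $\frac16$. It therefore satisfies $|P|+\rho(P)\le\omega(P)+6\le37\omega(P)$. Each vertex of $B$ sends at least $1$, so $|B|\le\sum_P\rho(P)$. Hence $B$ and the components with $\omega(P)>0$ together contain at most $37\xi$ vertices.
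\end{proof}

\section{Lower bound for graphs without a hub}\label{nohubs}

We now show that a saturated graph without a hub has nearly $2n$ edges.

\begin{restatable}{thm}{nohubthm}\label{nohub}
If $G$ is a saturated graph with $n\ge7$ vertices and no hub, then
\[e(G)\ge2n-14-\sqrt{4n+9}.\]
\end{restatable}

Fix such a graph $G$. A vertex of degree $2$ is \emph{sheltered} if its neighbors are adjacent and both have degree at least $4$. Any other vertex of degree $2$ is an ear or lies in no triangle.

\begin{lemma}\label{few}
At most $20$ vertices of degree $2$ are not sheltered.
\end{lemma}

\begin{proof}
By Proposition~\ref{low}(d), it is enough to show that at most $12$ vertices are ears. For each ear $w$ write $N(w)=\{u_w,w'\}$ with $d(w')\le d(u_w)$. Then $d(w')\le3$, and $d(u_w)\ge3$ because $G$ is connected and $n>3$. Group the ears according to $u_w$. Each group has at most six members.

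Let $v,w$ be ears in different groups. They are nonadjacent, since otherwise $v=w'$, $w=v'$, and $u_v=u_w$. They also have no common neighbor. Indeed, by symmetry we could take it to be $w'$. Then $N(w')=\{u_w,w,v\}$, and the other neighbor of $v$, being adjacent to $w'$, would be $u_w$. This contradicts Proposition~\ref{low}(c). By Proposition~\ref{low}(a), at least two edges join $N(v)$ to $N(w)$. Hence
\begin{equation}\label{point}
w'\text{ has a neighbor in }N(v),\quad\text{or}\quad v'\text{ has a neighbor in }N(w).
\end{equation}
Each $w'$ has at most one neighbor outside $\{u_w,w\}$. Choosing one ear from each of $m$ groups, we obtain $\binom m2\le m$ from~\eqref{point}. So there are at most three groups.

Suppose the group of a vertex $p$ has at least four members, and the group of another vertex $q$ has at least five. By Proposition~\ref{basic}(c), some $w$ in the first group has $w'\notin N(q)$, and at least two ears $v$ in the second group have $v'\notin N(p)$. For one of these, $v'$ is not adjacent to $w'$, contrary to~\eqref{point}. The number of ears is thus at most $\max\{4+4+4,\,6+3+3\}=12$.
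\end{proof}

The next lemma is a quantitative version of the dominating set argument in~\cite[Lemma 2.3]{HLM}.

\begin{lemma}\label{ball}
Every vertex $x$ satisfies $\sum_{y\in N(x)}d(y)\ge2n-e(G)-13$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices at distance at most $2$ from $x$, and put $d_U(v)=|N(v)\cap U|$. By Proposition~\ref{low}(a), $d_U(v)\ge1$ for every $v\notin U$. Since $G[U]$ is connected,
\[e(G)\ge|U|-1+\frac12\sum_{v\notin U}\bigl(d(v)+d_U(v)\bigr).\]
A term of the sum is less than $4$ only if $d(v)=1$, when it equals $2$, or if $d(v)=2$ and $d_U(v)=1$, when it equals $3$. Assign each sheltered vertex of the latter kind to its neighbor $q\notin U$. The vertices assigned to $q$ have distinct neighbors in $U$ by Proposition~\ref{low}(c), and these neighbors are adjacent to $q$. So at most $d_U(q)$ vertices are assigned to $q$, while the term of $q$ is at least $4+d_U(q)$.

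By Proposition~\ref{low}(b) and Lemma~\ref{few}, the sum is therefore at least $4(n-|U|)-22$. Hence $|U|\ge2n-e(G)-12$. As $|U|\le1+\sum_{y\in N(x)}d(y)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nohub}]
Put $\tau=2n-e(G)-17$. We must show that $\tau\le\sqrt{4n+9}-3$, so we may assume $\tau>0$. Give each vertex a charge equal to its degree. Each vertex $v$ with $d(v)\ge4$ keeps $4$ and sends $1-4/d(v)$ along each of its edges. Charge sent along an edge goes to the other end, with one exception: if $\{p,q\}$ is the neighborhood of a sheltered vertex, then the charge sent along $pq$ in either direction goes to that vertex. It is unique by Proposition~\ref{low}(c). Thus a sheltered vertex receives twice the amount that arrives along its own edges.

The amount that $y$ sends along one edge is $g(\max\{0,d(y)-4\})$, where $g(h)=h/(h+4)$. The function $g$ is increasing and subadditive on $[0,\infty)$. By Lemma~\ref{ball}, the degrees of the neighbors of any vertex sum to at least $\tau+4$. So a vertex of degree $j$ with $j\le3$ receives at least $g(\max\{0,\tau+4-4j\})$ along its own edges. This is at least $1-4/\tau$ for $j\le2$, and at least $1-8/\tau$ for $j=3$.

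Consequently, sheltered vertices and vertices of degree at least $3$ end with charge at least $4-8/\tau$. The remaining vertices of degree $2$, of which there are at most $20$, end with at least $3-8/\tau$. The vertex of degree $1$, if there is one, ends with at least $2-8/\tau$. Hence
\[2e(G)\ge n\left(4-\frac8\tau\right)-22.\]
This rearranges to $\tau(\tau+6)\le4n$, as required.
\end{proof}

We can now prove the main results.

\mainexact*
\mainstable*

\begin{proof}[Proof of Theorems~\ref{exact} and~\ref{stable}]
The upper bound is Proposition~\ref{ub}. Let $G$ be a saturated graph on $n\ge7$ vertices, and put $\xi=6e(G)-11(n-1)$. If $G$ has a hub, then Theorem~\ref{hub} gives both $\xi\ge0$ and the required structure. Otherwise Theorem~\ref{nohub} gives
\[\xi\ge n-73-6\sqrt{4n+9}=\tfrac14\bigl(\sqrt{4n+9}-12\bigr)^2-\tfrac{445}{4}>-114.\]
Thus $e(G)>11(n-1)/6-19$, which proves the lower bound for all $n\ge7$. If $n\ge300$, then $\sqrt{4n+9}\le7n/60$, and so $\xi\ge\frac{3}{10}n-73>n/37$. In this case $\xi>0$, and the first assertion of Theorem~\ref{stable} holds for any choice of $u$.

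Finally, if $n\ge300$ and $n\equiv1\pmod6$, then an extremal graph has $\xi=0$. Every component of $G-u$ is then a copy of $S_{1,2,2}$ contained in $N(u)$.
\end{proof}

\section{Conclusion}\label{conclusion}

The congruence in Theorem~\ref{stable} is needed for uniqueness. If $n-1\equiv r\pmod6$ with $1\le r\le5$, then the spider $S_{1,2,2+r}$ in Construction~\ref{const} can be replaced by $S_{2,2,1+r}$. Since extremal graphs have $\xi\le5$, Theorem~\ref{stable} still determines each of them up to at most $185$ vertices.

The formula of Theorem~\ref{exact} fails for $n=6$. Take a triangle $v_1v_2v_3$ and, with indices modulo $3$, add a vertex $x_i$ adjacent to $v_{i+1}$ and $v_{i+2}$ for each $i$. The only $4$-cycles are $v_iv_{i+1}x_iv_{i+2}$ for $i=1,2,3$. Giving $x_iv_{i+1}$ and $v_iv_{i+2}$ the color $i$, and the other three edges new colors, produces an admissible coloring. Adding $x_iv_i$ creates a triangle with pendant edges at two vertices in $N(v_i)$, and adding $x_ix_{i+1}$ creates a $4$-cycle in $N(v_{i+2})$. By Lemma~\ref{traps} the graph is saturated, so $\sat^*(6,C_4)\le9<10=\lceil55/6\rceil$.

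We know of no larger exception, and by Theorem~\ref{hub} any exception has no hub.

\begin{prob}
Is $\sat^*(n,C_4)=\lceil11(n-1)/6\rceil$ for $7\le n<300$?
\end{prob}

\begin{prob}
Is there a constant $C$ such that every rainbow $C_4$-saturated graph on $n$ vertices with no hub has at least $2n-C$ edges?
\end{prob}

\end{document}
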